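\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}

\newcommand{\bA}{\mathbb A}
\newcommand{\bG}{\mathbb G}
\newcommand{\bP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\ra}{\rightarrow}
\newcommand{\Pic}{\operatorname{Pic}}

\title[Integral points by a dimension count]{Integral points over function
fields of curves by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hassett and Tschinkel proved that integral points are Zariski dense on a smooth
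pair over the function field of a curve, provided the boundary is rationally
connected with effective nontrivial normal bundle. We give a short proof, with
the same set of excluded places. It uses one comb in the boundary and a
comparison of two dimensions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $B$ is a smooth projective curve of genus $g$ over an algebraically
closed field $k$ of characteristic zero, and $F=k(B)$.

Rational points are dense on every smooth projective rationally connected
variety over $F$, by the theorems of Graber--Harris--Starr \cite{GHS} and
Koll\'ar--Miyaoka--Mori \cite{KMM}. The corresponding problem for an open
variety $X\setminus D$ asks for sections of a model $(\cX,\cD)\ra B$ that avoid
$\cD$ outside a fixed finite set $S\subset B$. These are the $S$-integral points.

\begin{theo}[Hassett--Tschinkel \cite{HT}]\label{theo:fano}
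Let $D$ be a smooth divisor on a smooth projective variety $X$ over $F$, with
$-(K_X+D)$ ample and $\cN_{D/X}$ effective and nontrivial. On any integral model,
$S$-integral points are Zariski dense for an explicit finite set $S$.
\end{theo}

We reprove the main theorem of \cite{HT}, which is more general and specifies
$S$. It is stated below as Theorem~\ref{theo:main}.

The original proof develops a notion of freeness for curves relative to a line
bundle, based on Atiyah classes. It smooths a first comb to obtain a section of
$\cD$ that is free in this sense, smooths a second comb to prescribe the
restriction of $\cN_{\cD/\cX}$, and then deforms the result out of $\cD$.
Chen and Zhu \cite[Section~3]{CZ2} extended the theorem to $\bA^1$-connected
pairs with rationally connected boundary, and also obtained interpolation. They
attach $\bA^1$-curves to a section of $\cD$, lift this comb to a stable log map,
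and prove that its logarithmic obstruction space vanishes. To recover the theorem
of \cite{HT}, they use their earlier construction of $\bA^1$-curves \cite{CZ1}.

The proof given here needs no Atiyah classes, log structures or $\bA^1$-curves,
and no vanishing theorem beyond those for ordinary free curves and sections. We
attach free rational curves in $\cD$ to a section of $\cD$. The resulting comb is
a point of a space $Z$ carrying a function $t$. Points of $Z$ with $t=0$ are combs
in $\cD$, and points with $t\ne0$ are integral points. Riemann--Roch bounds the
dimension of $Z$ from below, and a count of parameters shows that the combs fall
short of this bound. So the comb is a limit of integral points.

Several ingredients are borrowed. Smoothing combs by counting dimensions goes
back to Koll\'ar, Miyaoka and Mori; see \cite[II.7]{Kollar}. The choice of teeth
and of their points of attachment in Lemma~\ref{lemm:comb} is that of \cite{HT}.
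The plan of passing from a single comb directly to an integral point is that of
\cite{CZ2}. The auxiliary space $\cW$ of Section~\ref{sect:smooth} is an explicit
form of a fiber product over $[\bA^1/\bG_m]$, a standard device of logarithmic
geometry \cite{Olsson}; Chen and Tseng \cite[Lemma~3.1]{CT} use such a space for
curves not contained in the boundary. What is added here is the family
\eqref{eqn:Delta}, in which the points of attachment move and the divisor contains
the whole special fiber, and the dimension count that it makes possible.

\section{Integral models and the main theorem}

\begin{defi}
Let $X$ be a smooth projective variety over $F$ and $D\subset X$ a smooth divisor.
An \emph{integral model} of $(X,D)$ is a normal variety $\cX$ with a flat proper
morphism $\pi:\cX\ra B$, together with a closed subscheme $\cD$ flat over $B$,
such that the generic fibers are $X$ and $D$. For a finite set $S\subset B$, a
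section $s$ of $\pi$ is an \emph{$S$-integral point} if $s(B\setminus S)$ is
disjoint from $\cD$.
\end{defi}

\begin{theo}[\cite{HT}]\label{theo:main}
Suppose that $D$ is smooth and rationally connected, and that $\cN_{D/X}$ is
nontrivial and has a nonzero section. Let $(\cX,\cD)$ be an integral model, and
let $S\subset B$ be a nonempty finite set containing the images of the singular
loci of $\cX$ and $\cD$. Then the $S$-integral points are Zariski dense in $X$.
\end{theo}

The condition on $S$ concerns the total spaces only, so $\cX$ and $\cD$ may have
singular fibers outside $S$.

Theorem~\ref{theo:fano} is a special case. If $-(K_X+D)$ is ample then
$H^1(X,\cO_X(-D))=0$ by Kodaira vanishing, so $D$ is geometrically connected. It
is Fano by adjunction, and therefore rationally connected \cite[V.2.13]{Kollar}.

Resolution of singularities \cite{Hironaka} gives a proper birational morphism
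$\cX'\ra\cX$, an isomorphism over $B\setminus S$, such that $\cX'$ and the proper
transform $\cD'$ of $\cD$ are smooth. The two models have the same $S$-integral
points. Choosing $p\in S$, we are left with the following statement.

\begin{theo}[Smooth case]\label{theo:smooth}
Let $(X,D)$ be as in Theorem~\ref{theo:main}, let $(\cX,\cD)$ be a model with
$\cX$ and $\cD$ smooth over $k$, and let $p\in B$. Then the union of the
$\{p\}$-integral sections is dense in $\cX$.
\end{theo}

We work in this setting from now on, and write $\cL=\cO_{\cX}(\cD)$. Let
$\cX^\circ\subset\cX$ be the open set obtained by removing the critical points of
$\pi$ and those of $\pi|\cD$. Put
$$\cD^\circ=\cD\cap\cX^\circ,\qquad \cT=\cT_{\cD^\circ/B}.$$
Sections of $\cD\ra B$ and smooth fibers $\cD_b$ lie in $\cD^\circ$, because
$d\pi$ is nonzero on the tangent spaces of $\cD$ along them.

\section{Free curves and combs}

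A nonconstant map $f$ from $\bP^1$ to a smooth variety $Y$ is \emph{free} if
$H^1(\bP^1,f^*\cT_Y(-1))=0$. We use three standard results, none of which
involves a boundary divisor.

\begin{enumerate}
\item[(A)] In a smooth projective rationally connected variety of positive
dimension over an algebraically closed field of characteristic zero, every finite
set of closed points lies on a free rational curve \cite[IV.3.9.4]{Kollar}.

\item[(B)] If $\cY$ is a smooth projective variety and $\cY\ra B$ has rationally
connected generic fiber, then there is a section $s$ such that $s^*\cT_{\cY/B}$ is
globally generated and $H^1(B,s^*\cT_{\cY/B})=0$. See \cite{GHS,KMM}, or
\cite[Theorem~2.7 and Proposition~2.9]{Hassett}.

\item[(C)] Let $\cC\ra T$ be a flat projective family of nodal curves over a smooth
variety, and let $\cW\ra\cC$ be smooth, separated and of finite type. Pairs
$z=(\tau,w)$, with $\tau\in T$ and $w$ a section of $\cW$ over $\cC_\tau$, are
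parametrized by an algebraic space $Z$ locally of finite type over $T$. At a
$k$-point,
\begin{equation}\label{eqn:estimate}
\dim_z Z\ \ge\ \dim T+\chi(\cC_\tau,w^*\cT_{\cW/\cC}).
\end{equation}
If $T$ is a point, the tangent space to $Z$ at $z$ is $H^0(w^*\cT_{\cW/\cC})$,
and $Z$ is smooth at $z$ when $H^1(w^*\cT_{\cW/\cC})=0$. Fixing the value of $w$ at
a smooth point $q$ replaces the tangent space by $H^0(w^*\cT_{\cW/\cC}(-q))$.
\end{enumerate}

In (C), $Z$ is open in the Hilbert functor of $\cW/T$, which is an algebraic
space by \cite[\S6]{Artin}. The curve $w(\cC_\tau)$ is a local complete
intersection in $\cW_\tau$ with normal bundle $w^*\cT_{\cW/\cC}$, and the
assertions are the usual ones for Hilbert schemes and spaces of maps
\cite[I.2.15, II.1.7]{Kollar}. They concern complete local rings and do not
require $\cW$ to be projective. If $\cX$ is projective, all the spaces below are
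schemes.

Call a section $s$ of $\cD\ra B$ \emph{unobstructed} if $H^1(B,s^*\cT)=0$.

\begin{lemm}\label{lemm:dense}
The union of the unobstructed sections is dense in $\cD$.
\end{lemm}

\begin{proof}
By Chow's lemma and resolution there is a birational morphism $\rho:\cY\ra\cD$
with $\cY$ smooth and projective. At a section given by (B), the space $Z$ of
sections of $\cY$ is smooth and the evaluation map $Z\times B\ra\cY$ has
surjective differential. Vanishing of $H^1$ is an open condition, so the sections
$s'$ with $H^1(s'^*\cT_{\cY/B})=0$ sweep out a dense subset of $\cY$. If such an
$s'$ meets the open set where $\rho$ is an isomorphism, then
$s'^*\cT_{\cY/B}\ra(\rho s')^*\cT$ is injective with torsion cokernel. Hence
$\rho s'$ is unobstructed.
\end{proof}

The hypothesis on the normal bundle enters only in the next lemma.

\begin{lemm}\label{lemm:comb}
Let $s$ be a section of $\cD\ra B$. There are integers $e\ge1$, $N\ge0$ and
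$r\ge 2g+1$, distinct points $b_1,\dots,b_r\in B$ with $\cD_{b_i}$ smooth, and
free curves $f_i:\bP^1\ra\cD_{b_i}$, such that
$$f_i(0)=s(b_i),\qquad \deg f_i^*\cL=e,\qquad
s^*\cL\simeq\cO_B\bigl(Np-e\textstyle\sum_i b_i\bigr).$$
\end{lemm}

\begin{proof}
We have $\cL|D=\cN_{D/X}\simeq\cO_D(H)$ for an effective divisor $H\ne0$. By (A),
there is a free curve $f:\bP^1\ra D_{\bar F}$ that sends $0$ to the point defined
by $s$, and passes through a point on $H$ and a point off $H$. Then
$e:=\deg f^*H>0$. The map $f$ is defined over a finite extension of $F$, so it
spreads out over a dense open subset of a finite cover of $B$. Freeness is open
and degrees are locally constant. Hence, for every $b$ in some dense open set
$U\subset B$, the fiber $\cD_b$ is smooth and contains a free curve of
$\cL$-degree $e$ sending $0$ to $s(b)$.

Take $r\ge2g+1$ with $N:=er+\deg s^*\cL\ge0$. Since $\Pic^0(B)$ is divisible,
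$\cO_B(Np)\otimes s^*\cL^{-1}\simeq A^{\otimes e}$ for a line bundle $A$ of degree
$r$. As $A$ is very ample, a general member of $|A|$ consists of $r$ distinct
points of $U$. These are the $b_i$.
\end{proof}

\section{Smooth case}\label{sect:smooth}

Let $V\subset\cX$ be the closure of the union of all $\{p\}$-integral sections.

\begin{prop}\label{prop:key}
Every unobstructed section $s$ of $\cD\ra B$ lies in $V$.
\end{prop}

\begin{proof}
Choose $e$, $N$, $r$, $b=(b_1,\dots,b_r)$ and $f_1,\dots,f_r$ as in
Lemma~\ref{lemm:comb}.

\medskip
\noindent\emph{Step 1. A family of curves with a divisor.}
Let $T\subset B^r\times\bA^1$ be the open set of points $(c,t)=(c_1,\dots,c_r,t)$
with the $c_i$ distinct. Let $\cC$ be the blow-up of $B\times T$ along the $r$
disjoint smooth subvarieties
$$\{(q,c,t): q=c_i,\ t=0\},\qquad i=1,\dots,r,$$
with exceptional divisors $E_1,\dots,E_r$. For fixed $c$, this is the surface
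$B\times\bA^1$ blown up at the points $(c_i,0)$. So the fiber of $\cC\ra T$ over
$(c,t)$ is $B$ if $t\ne0$. If $t=0$, it is the nodal comb $C_c$ with handle $B$ and
one tooth $\bP^1$ attached at each $c_i$. The morphism $\cC\ra T$ is projective,
and it is flat because $\cC$ and $T$ are smooth and all fibers are curves.

Let $\cC_0$ be the divisor of the function $t$ on $\cC$, and let $P$ be the
pull-back of the divisor $p$ under $\cC\ra B$. Define
\begin{equation}\label{eqn:Delta}
\Delta=NP+\cC_0+e\bigl(\cC_0-\textstyle\sum_iE_i\bigr).
\end{equation}
All three summands are effective and $\cC_0$ is principal. Therefore:
\begin{enumerate}
\item[(i)] $\Delta\ge\cC_0$;
\item[(ii)] $\Delta$ cuts out the divisor $Np$ on each fiber with $t\ne0$;
\item[(iii)] $\cO(\Delta)$ has degree $e$ on each tooth of $C_c$, and restricts to
$\cO_B(Np-e\sum_i c_i)$ on the handle.
\end{enumerate}

\medskip
\noindent\emph{Step 2. Maps that pull $\cD$ back to $\Delta$.}
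Let $\delta$ and $\theta$ be the canonical sections of $\cO(\Delta)$ and
$\cL=\cO(\cD)$. Over $\cC\times_B\cX^\circ$, consider the $\bG_m$-torsor of
isomorphisms $u:\cO(\Delta)\ra\cL$, and let $\cW$ be the closed subscheme where
$u(\delta)=\theta$. In local trivializations,
$$\cW=\{(y,x,u)\in(\cC\times_B\cX^\circ)\times\bG_m:\ \theta(x)=u\,\delta(y)\}.$$
The torsor is smooth over $\cC$, and the differential of this equation relative
to $\cC$ is $d\theta-\delta\,du$. This is nonzero where $\delta\ne0$. At a point
of $\cW$ where $\delta=0$ we have $x\in\cD^\circ$, and there $d\theta\ne0$ because
$\cD^\circ$ is smooth over $B$. Hence $\cW\ra\cC$ is smooth.

Let $Z\ra T$ be the space of sections given by (C). A point over $\tau=(c,t)$
consists of a $B$-morphism $\varphi:\cC_\tau\ra\cX^\circ$ and an isomorphism
$u:\cO(\Delta)|\cC_\tau\ra\varphi^*\cL$ taking $\delta$ to $\varphi^*\theta$.
\begin{itemize}
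\item If $t\ne0$, then $\varphi$ is a section of $\pi$ with $\varphi^*\cD=Np$, by
(ii). It is a $\{p\}$-integral point.
\item Over $t=0$, the equation of $\cW$ becomes $\theta=0$, by (i). Thus
$\cW|\cC_0$ is a $\bG_m$-torsor over $\cC_0\times_B\cD^\circ$, and the only
condition on $(\varphi,u)$ is that $\varphi$ map into $\cD^\circ$.
\end{itemize}

Glue $s,f_1,\dots,f_r$ to a map $\varphi:C\ra\cD^\circ$, where $C=C_b$. By (iii)
and Lemma~\ref{lemm:comb}, the line bundles $\cO(\Delta)|C$ and $\varphi^*\cL$ are
isomorphic on each component. The dual graph of $C$ is a tree, so they are
isomorphic. A choice of isomorphism gives a section $w:C\ra\cW$, that is, a point
$z$ of $Z_0:=Z\cap\{t=0\}$.

\medskip
\noindent\emph{Step 3. A lower bound for $Z$.}
Put
$$m=h^0(B,s^*\cT)+\sum_i h^0(\bP^1,f_i^*\cT(-1)).$$
Since $s$ is unobstructed and the $f_i$ are free, the outer terms of
$$0\ra\textstyle\bigoplus_i f_i^*\cT(-1)\ra\varphi^*\cT\ra s^*\cT\ra0$$
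have no $H^1$. So $\chi(C,\varphi^*\cT)=m$. The description of $\cW|\cC_0$ as a
torsor shows that $w^*\cT_{\cW/\cC}$ is an extension of $\varphi^*\cT$ by $\cO_C$.
As $\chi(\cO_C)=1-g$ and $\dim T=r+1$, the estimate \eqref{eqn:estimate} gives
\begin{equation}\label{eqn:lower}
\dim_zZ\ \ge\ m+r-g+2.
\end{equation}

\medskip
\noindent\emph{Step 4. An upper bound for $Z_0$.}
A point of $Z_0$ consists of a section $s'$ of $\cD^\circ$, points of attachment
$c$, maps $f_i'$ on the teeth, and an isomorphism $u'$. We fix these, in this
order, at their values at $z$. Each time we apply the inequality
$\dim_aM\le\dim_{\psi(a)}M'+\dim_a\psi^{-1}(\psi(a))$ for a morphism
$\psi:M\ra M'$.
\begin{itemize}
\item The space of sections $s'$ has dimension at most $h^0(s^*\cT)$ at $s$, by (C).
\item Suppose $s'=s$. By (iii), the existence of $u'$ forces
$e\sum c_i\sim e\sum b_i$. The $e$-torsion of $\Pic^0(B)$ is finite, so $\sum c_i$
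lies in one of finitely many complete linear systems of degree $r$. Since
$r>2g-2$, each has dimension $r-g$. Thus $c$ is confined to a closed set of
dimension at most $r-g$.
\item Suppose also $c=b$. Then $f_i'$ is a map $\bP^1\ra\cD_{b_i}$ sending $0$ to
$s(b_i)$. The space of such maps has dimension at most $h^0(f_i^*\cT(-1))$ at
$f_i$, by (C).
\item Suppose also $f_i'=f_i$ for all $i$. Then $u'$ is determined up to
$H^0(C,\cO_C)^\times=k^\times$, which has dimension one.
\end{itemize}
Adding these contributions gives
\begin{equation}\label{eqn:upper}
\dim_zZ_0\ \le\ m+r-g+1.
\end{equation}

\medskip
\noindent\emph{Step 5. Conclusion.}
Replace $Z$ by an affine \'etale neighborhood of $z$. By \eqref{eqn:lower} and
\eqref{eqn:upper}, there is an irreducible component $Z'$ through $z$ on which $t$
does not vanish identically. The projection $\cC\times_TZ'\ra Z'$ is flat, hence
open, so the locus $t\ne0$ is dense in $\cC\times_TZ'$. By Step~2, the universal
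map $\cC\times_TZ'\ra\cX$ sends this locus into the closed set $V$. Its whole
image therefore lies in $V$, and this image contains $\varphi(C)\supset s(B)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:smooth}]
Lemma~\ref{lemm:dense} and Proposition~\ref{prop:key} give $\cD\subset V$. The
divisor $\cD$ is irreducible, being flat over $B$ with irreducible generic fiber,
so it lies in an irreducible component $V_1$ of $V$. No integral section is
contained in $\cD$, so $V\setminus\cD$ is dense in $V$, and hence $V_1\ne\cD$. The
only irreducible closed subset of $\cX$ properly containing $\cD$ is $\cX$. Thus
$V=\cX$, which proves Theorem~\ref{theo:smooth} and with it
Theorems~\ref{theo:main} and~\ref{theo:fano}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Artin}
Michael Artin.
\newblock Algebraization of formal moduli. I.
\newblock In {\em Global Analysis (Papers in Honor of K. Kodaira)}, pages 21--71.
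Univ. Tokyo Press, Tokyo, 1969.

\bibitem{CT}
Jiun-Cheng Chen and Hsian-Hua Tseng.
\newblock On rational curves relative to a divisor.
\newblock Preprint, arXiv:2611.05809, 2026.

\bibitem{CZ1}
Qile Chen and Yi Zhu.
\newblock Very free curves on Fano complete intersections.
\newblock {\em Algebr. Geom.}, 1:558--572, 2014.

\bibitem{CZ2}
Qile Chen and Yi Zhu.
\newblock $\bA^1$-connected varieties of rank one over nonclosed fields.
\newblock {\em Math. Ann.}, 364:1505--1515, 2016. arXiv:1409.6398.

\bibitem{GHS}
Tom Graber, Joe Harris, and Jason Starr.
\newblock Families of rationally connected varieties.
\newblock {\em J. Amer. Math. Soc.}, 16(1):57--67, 2003.

\bibitem{Hassett}
Brendan Hassett.
\newblock Weak approximation and rationally connected varieties over function
fields of curves.
\newblock In {\em Vari\'et\'es rationnellement connexes: aspects g\'eom\'etriques
et arithm\'etiques}, volume~31 of {\em Panor. Synth\`eses}. Soc. Math. France,
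Paris, 2010. arXiv:1008.2711.

\bibitem{HT}
Brendan Hassett and Yuri Tschinkel.
\newblock Log Fano varieties over function fields of curves.
\newblock {\em Invent. Math.}, 173(1):7--21, 2008. arXiv:0705.2714.

\bibitem{Hironaka}
Heisuke Hironaka.
\newblock Resolution of singularities of an algebraic variety over a field of
characteristic zero. I, II.
\newblock {\em Ann. of Math. (2)}, 79:109--203, 205--326, 1964.

\bibitem{Kollar}
J\'anos Koll\'ar.
\newblock {\em Rational curves on algebraic varieties}, volume~32 of
{\em Ergeb. Math. Grenzgeb. (3)}.
\newblock Springer-Verlag, Berlin, 1996.

\bibitem{KMM}
J\'anos Koll\'ar, Yoichi Miyaoka, and Shigefumi Mori.
\newblock Rationally connected varieties.
\newblock {\em J. Algebraic Geom.}, 1(3):429--448, 1992.

\bibitem{Olsson}
Martin Olsson.
\newblock Logarithmic geometry and algebraic stacks.
\newblock {\em Ann. Sci. \'Ecole Norm. Sup. (4)}, 36(5):747--791, 2003.

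\end{thebibliography}

\end{document}
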